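\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\tk}{\mathfrak t}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Vol}{\mathrm{Vol}_{\mathbb C}}

\title{The complex volume of a Dehn-filled manifold\\ from an arbitrary ideal triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoon computed the complex volume of a $\PSL(2,\C)$-representation of a Dehn filling of a $3$-manifold $N$, modulo $\pi^2/2$, from an ideal triangulation of $N$. His formula requires that the triangulation be ordered, that the representation lift to $\SL(2,\C)$ over $N$, and that no tetrahedron degenerate. We introduce regularized Ptolemy coordinates, which never vanish, and remove all three hypotheses. Our formula holds for every boundary unipotent $\SL(n,\C)$- or $\PSL(n,\C)$-representation of every Dehn filling, on every ideal triangulation. It loses no torsion and uses at most $\binom{n+1}{3}$ dilogarithms per tetrahedron.
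\end{abstract}

\section{Introduction}

Let $G$ be $\SL(n,\C)$ or $\PSL(n,\C)$, $n\ge2$, and let $U\subset G$ be the group of upper triangular unipotent matrices. A representation $\rho:\pi_1(M)\to G$ of a compact oriented $3$-manifold is \emph{boundary unipotent} if it takes each peripheral subgroup into a conjugate of $U$. Such a representation has a \emph{complex volume}, which combines its volume and its Chern--Simons invariant:
\[
i\Vol(\rho)\in\C\Big/\frac{4\pi^2}{d}\Z,\qquad
d=\begin{cases}1& G=\SL(n,\C),\\ n& G=\PSL(n,\C),\ n\text{ odd},\\ 2n& G=\PSL(n,\C),\ n\text{ even}.\end{cases}
\]
The definition is given in Section~\ref{sec:GTZ}. For $\PSL(2,\C)$ the modulus is $\pi^2$, and boundary unipotent means boundary parabolic.

\subsection{Yoon's formula}

Let $N$ be a compact connected oriented $3$-manifold whose boundary is a non-empty union of tori, and let $\T$ be an ideal triangulation of its interior. We write $N_\kappa$ for a Dehn filling of $N$, in which some of the tori may be left unfilled. We call $\T$ \emph{ordered} if its tetrahedra carry vertex-orderings that are respected by the face pairings. In that case $\epsilon_\Delta=\pm1$ records whether the ordering of a tetrahedron $\Delta$ agrees with the orientation of $N$.

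Neumann \cite{Neu} expressed the complex volume of a Dehn filling as a sum of extended Rogers dilogarithms $R$, given flattenings of the tetrahedra that solve a system of linear conditions. Zickert \cite{Zic} obtained flattenings in the unfilled case as logarithms of Ptolemy coordinates. Yoon deformed these coordinates by a cocycle $\sigma$ on $\partial N$ and proved the following.

\begin{thm}[{\cite[Theorem 3.4]{Yoon}}]\label{thm:yoon}
Let $\T$ be ordered and let $c$ be a point of the $\sigma$-deformed Ptolemy variety of $\T$. Suppose that its representation $\pi_1(N)\to\SL(2,\C)$ induces a boundary parabolic representation $\rho:\pi_1(N_\kappa)\to\PSL(2,\C)$. Let $a$ be an additive cocycle on $\partial N$, congruent to $\log\sigma$ modulo $\pi i$, whose periods vanish on the filling slopes and on the unfilled tori. Then the flattenings $\alpha_\Delta$ formed from $\log c$ and $a$ satisfy
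\[
i\Vol(\rho)\equiv\sum_\Delta\epsilon_\Delta R(\alpha_\Delta)\mod \tfrac12\pi^2\Z .
\]
\end{thm}

Yoon also notes that the congruence holds modulo $\pi^2$ when $N$ is a link exterior in $S^3$.

\subsection{Degenerate tetrahedra}

Some of the restrictions in Theorem~\ref{thm:yoon} are absent from other formulas. Goette and Zickert \cite{GZ} and Garoufalidis, Thurston and Zickert \cite{GTZ} compute the complex volume of a triangulated manifold modulo $4\pi^2$, for $\SL(2,\C)$ and $\SL(n,\C)$ respectively. March\'e \cite{Mar} derives Neumann's formula by differential geometry. Freed and Neitzke \cite{FN} dispense with the ordering for $\SL(2,\C)$. All of these formulas assume that the flags at the vertices of each tetrahedron are in general position.

This assumption can fail on whole components of the representation variety; see Segerman \cite{Seg} and Goerner and Zickert \cite{GoZ}. One cannot simply perturb the flags, since they must be fixed by the peripheral holonomy. The usual remedy is to pass to the barycentric subdivision with generic flags at the new vertices. This multiplies the number of dilogarithms by $24$ and makes their arguments depend on arbitrary choices.

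Two earlier results on degenerate configurations are the closest to ours. Bucher, Burger and Iozzi \cite{BBI} define a cocycle on all quadruples of flags in $\C^n$. It computes the volume, but not the Chern--Simons invariant. McPhail-Snyder \cite{MS} computes the complex volume of all $\SL(2,\C)$-representations, modulo $2\pi^2$, from the octahedral decomposition of a surgery diagram. He takes limits at the degenerate crossings, using the special form of that decomposition.

\subsection{Overview}

Our purpose is to give a formula with no hypothesis on the triangulation or on the position of the flags.

\begin{thm}\label{thm:intro}
Let $\T$ be any ideal triangulation of the interior of $N$, let $N_\kappa$ be any Dehn filling, and let $\rho:\pi_1(N_\kappa)\to G$ be any boundary unipotent representation. Then $i\Vol(\rho)$ is given modulo $4\pi^2/d$ by the explicit sum over the tetrahedra of $\T$ in Theorem~\ref{thm:main}. Each tetrahedron contributes at most $\binom{n+1}{3}$ extended Rogers dilogarithms. The remaining terms are polynomials of degree at most two in logarithms of determinants and of the boundary cocycle.
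\end{thm}

For $\PSL(2,\C)$ this is at most one dilogarithm per tetrahedron. Under the hypotheses of Theorem~\ref{thm:yoon} the sum reduces to Yoon's, which therefore holds modulo $\pi^2$ for every $N$. The modulus in Theorem~\ref{thm:intro} is the one in which the invariant is defined, and the number $\binom{n+1}{3}$ is sharp (Remark~\ref{rmk:sharp}).

In Section~\ref{sec:reg} we replace the Ptolemy coordinates of a tuple of flags by certain determinants that are never zero. They are the leading coefficients of the Ptolemy coordinates under a perturbation at widely separated scales. Such perturbations are familiar in computational geometry \cite{EM}, and leading coefficients of shapes are used in \cite{Seg}. The point here is that the leading coefficients depend only on the unperturbed affine flags, so they are compatible with the peripheral holonomy. In Section~\ref{sec:vol} we use them to extend the cocycle of \cite{GTZ} to all quadruples of affine flags. The extended cocycle is not invariant under rescaling of the affine flags. We compute the failure, and combine it with Yoon's cocycle $a$ to prove the main theorem.

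\section{Regularized Ptolemy coordinates}\label{sec:reg}

In this section $G=\SL(n,\C)$. An \emph{affine flag} is a coset $F=gU$. We denote the columns of $g$ by $g^1,\dots,g^n$. The spans of the initial columns form the \emph{underlying flag} of $F$. We put
\[
\Delta^k_n=\{J=(j_0,\dots,j_k)\in\Z_{\ge0}^{k+1} : j_0+\dots+j_k=n\},
\]
and write $J_{ab}=J+e_a+e_b$, where $e_0,\dots,e_k$ is the standard basis of $\Z^{k+1}$.

\subsection{Greedy determinants}

\begin{defn}\label{def:greedy}
Let $F=(g_0U,\dots,g_kU)$ and $J\in\Delta_n^k$. We select a basis of $\C^n$ in stages $i=0,\dots,k$. At stage $i$ we go through the columns $g_i^1,g_i^2,\dots$ in order. We keep each column that is not in the span of the vectors kept so far, and stop when $j_i$ columns of $g_i$ have been kept. Let $I_i\subset\{1,\dots,n\}$ be the set of their indices.
\begin{itemize}
\item The \emph{regularized Ptolemy coordinate} $c_J\in\C^\times$ is the determinant of the kept vectors, in the order of selection.
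\item The \emph{weight} $w^i_J\in\Z^n$ is the indicator vector of $I_i$.
\item The \emph{height} is $h_J=(h(I_0),\dots,h(I_k))$, where $h(\{a_1<\dots<a_j\})=\sum_b(a_b-b)^2$.
\end{itemize}
We compare heights lexicographically.
\end{defn}

When a column of $g_i$ is examined, all earlier columns of $g_i$ lie in the span of the vectors already kept. Hence $c_J$, $w^i_J$ and $h_J$ depend only on the cosets $g_iU$, and indeed only on the $G$-orbit of $F$. They are compatible with omitting a flag $F_i$ for which $j_i=0$. If $F_i=F_{i+1}$, then $c_J$ is the coordinate of the tuple with the repetition removed, at the point $(\dots,j_i+j_{i+1},\dots)$, and the corresponding weight is $w^i_J+w^{i+1}_J$.

The tuple $F$ is \emph{generic} if $I_i=\{1,\dots,j_i\}$ for all $i$ and $J$. In that case the $c_J$ are the Ptolemy coordinates of \cite{GTZ}.

\begin{exam}\label{ex:n2}
For $n=2$ an affine flag is a non-zero vector. Let $i<j$, and write $c_{ij}$ for the coordinate at $e_i+e_j$. If $F_i$ and $F_j$ are independent, then $c_{ij}=\det(F_i,F_j)$ and the height is $0$. If they are proportional, then $c_{ij}$ is the ratio $F_i/F_j$ and the height is $e_j$.
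\end{exam}

Fix an integer $B>2n^3$ and put $\ell(h_0,\dots,h_k)=\sum_i B^{k-i}h_i$. Since $h(I)\le n^3$, the linear map $\ell$ is strictly increasing on heights and on sums of two heights.

\begin{prop}\label{prop:perturb}
For every tuple $F$ there are generic tuples $F(t)$, defined for small $t>0$, such that
\[
c_J(F(t))=t^{\ell(h_J)}\,c_J\,(1+O(t))\qquad\text{for all }J\in\Delta^k_n .
\]
\end{prop}

\begin{proof}
Let $A(s)$ be the lower triangular matrix with entries $s^{(a-b)^2}$ for $a\ge b$. Put $s_i=t^{B^{k-i}}$ and $F_i(t)=g_iA(s_i)U$. Let $A_I(s)$ be the minor of $A(s)$ with rows $I=\{a_1<\dots<a_j\}$ and columns $1,\dots,j$. Its diagonal term is $s^{h(I)}$. By the rearrangement inequality, every other non-zero term has a larger exponent. Thus $A_I(s)=s^{h(I)}(1+O(s))$.

By multilinearity, the determinant formed by the first $j_i$ columns of the matrices $g_iA(s_i)$ is
\begin{equation}\label{eq:expand}
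\sum_{|I_i'|=j_i}A_{I'_0}(s_0)\cdots A_{I'_k}(s_k)\,\det\big(g_0^{I'_0},\dots,g_k^{I'_k}\big).
\end{equation}
Consider a non-zero term other than that of $(I_0,\dots,I_k)$, and let $i$ be the first index with $I'_i\ne I_i$. The columns indexed by $I_i'$ are independent modulo the span $W$ of the vectors kept before stage $i$. The $b$-th element of $I_i$ is the least $a$ such that $g_i^1,\dots,g_i^a$ have rank $b$ modulo $W$, so it is at most the $b$-th element of $I_i'$. Hence $h(I'_i)>h(I_i)$, and this term has order greater than $\ell(h_J)$ in $t$. So \eqref{eq:expand} has the stated form. In particular it is non-zero for small $t$, which shows that $F(t)$ is generic.
\end{proof}

\subsection{Ptolemy equations}

Let $F$ be a quadruple and let $J\in\Delta^3_{n-2}$. There are $\binom{n+1}{3}$ such points $J$. If $F$ is generic, the three-term Pl\"ucker relation gives the Ptolemy equation \cite{GTZ}
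\begin{equation}\label{eq:ptolemy}
c_{J_{03}}c_{J_{12}}+c_{J_{01}}c_{J_{23}}=c_{J_{02}}c_{J_{13}} .
\end{equation}
We call its terms $03|12$, $01|23$ and $02|13$. The height of a term is the sum of the heights of its two factors, and likewise for the weights.

\begin{prop}\label{prop:ptolemy}
For any quadruple $F$, at least two of the three terms have minimal height. The equation \eqref{eq:ptolemy} holds after deleting the term of larger height, if there is one. The remaining terms have the same weight $w^i$ for each $i$.
\end{prop}

\begin{proof}
For the first two assertions, take the coefficient of the lowest power of $t$ in the equation \eqref{eq:ptolemy} for $F(t)$. This argument does not use $\det g_i=1$, so we may multiply all the columns $g_i^a$ by independent non-zero scalars. The heights do not change, and each term is multiplied by the monomial whose exponents are its weights. A sum of two or three monomials with non-zero coefficients vanishes identically only if the monomials are all equal.
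\end{proof}

We call $J$ \emph{regular} if no term is deleted. Otherwise we say that $J$ has \emph{type} $0$, $1$ or $\infty$, according as $03|12$, $01|23$ or $02|13$ is deleted. For a function $x$ on $\Delta^3_n$ with values in an abelian group we put
\[
u_J(x)=x_{J_{03}}+x_{J_{12}}-x_{J_{02}}-x_{J_{13}},\qquad
v_J(x)=x_{J_{01}}+x_{J_{23}}-x_{J_{02}}-x_{J_{13}} .
\]
We also put
\[
z_J=\frac{c_{J_{03}}c_{J_{12}}}{c_{J_{02}}c_{J_{13}}},\qquad
z^*_J=\frac{c_{J_{01}}c_{J_{23}}}{c_{J_{02}}c_{J_{13}}},
\]
and define a subspace $L_J$ of $\C^2=\{(p,q)\}$ by the following table.
\[
\begin{array}{c|cccc}
J&\text{regular}&\text{type }0&\text{type }1&\text{type }\infty\\ \hline
\text{equation}& z_J+z_J^*=1& z_J^*=1& z_J=1& z_J+z_J^*=0\\
L_J& p=q=0& q=0& p=0& p=q
\end{array}
\]
Proposition~\ref{prop:ptolemy} says that the equation in the table holds, and that
\begin{equation}\label{eq:line}
(u_J(y),v_J(y))\in L_J\quad\text{whenever $y$ is a coordinate of one of the weights $w^i$.}
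\end{equation}

\subsection{Repeated flags}

Only the regular points will give dilogarithms. The next proposition bounds their number when the triangulation is not ordered.

\begin{prop}\label{prop:repeat}
If a quadruple has a regular point, then its four underlying flags are distinct.
\end{prop}

\begin{proof}
Let $J$ be regular. At a given stage, each of the three terms gives a pair of index sets. The three pairs have the same total value of $h$ and the same union, counted with multiplicity. They cannot have the form
\begin{equation}\label{eq:pattern}
(S\cup\{a\},S\cup\{b,c\}),\quad (S\cup\{b\},S\cup\{a,c\}),\quad (S\cup\{c\},S\cup\{a,b\})
\end{equation}
with distinct $a,b,c\notin S$. Indeed,
\[
h(I)=\sum_{a\in I}a^2-2\sum_{a,b\in I,\ a\le b}b+\sum_{b=1}^{|I|}b^2 ,
\]
so the three totals would be $C-2\max(b,c)$, $C-2\max(a,c)$ and $C-2\max(a,b)$ for one constant $C$. These are not all equal.

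Run the selection of Definition~\ref{def:greedy} for $J$ itself. Let $W_i$ be the span of the kept vectors after stage $i$, and let $\eta_i$ be the first column of $g_i$ outside $W_i$. If stage $i\ge1$ were continued to the end, it would keep a basis of $\C^n/W_{i-1}$. We number these columns $1,2,\dots$ in order. The \emph{level} of a vector outside $W_{i-1}$ is the largest number occurring in its expansion in this basis. If stage $i$ starts instead from a larger space $W_{i-1}+E$, then it keeps the lowest numbers that are not levels of vectors of $E$. Below we write $j=j_i$ and $[j]=\{1,\dots,j\}$.

\emph{Stage $1$.} If $\eta_0$ had level at most $j+1$, the number $j+2$ would occur in the term $01|23$ and in no other. So the level exceeds $j+1$. Hence $\eta_0$ and $\eta_1$ are independent modulo $W_1$. After this stage, the span for $J_{ab}$ is generated by $W_1$ and the $\eta_c$ with $c\in\{a,b\}$, $c\le1$.

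\emph{Stage $2$.} Let $p_0,p_1$ be the levels of $\eta_0,\eta_1$. The number $j+2$ occurs in $02|13$ if and only if $p_0\le j+1$, and in $03|12$ if and only if $p_1\le j+1$. So if one of these inequalities holds, both do. The pairs for these two terms are then
\[
([j+1]\setminus\{p_1\},\,[j+2]\setminus\{p_0\}),\qquad([j+1]\setminus\{p_0\},\,[j+2]\setminus\{p_1\}).
\]
The set for $J_{23}$ is $[j+1]$. Equality of the unions forces $p_0\ne p_1$, and forces the set for $J_{01}$ to be $[j+2]\setminus\{p_0,p_1\}$. This is the excluded form \eqref{eq:pattern}.

Therefore $p_0,p_1>j+1$, and these two pairs are $([j],[j+1])$. So is the third, which means that all levels in the plane $\langle\eta_0,\eta_1\rangle$ exceed $j$. Hence $\eta_0,\eta_1,\eta_2$ are pairwise independent modulo $W_2$. After this stage, the span for $J_{ab}$ is generated by $W_2$ and the $\eta_c$ with $c\in\{a,b\}$, $c\le2$. For $a\le2$ the vector $\eta_a$ is the first column of $g_a$ outside $W_2$, so its line in $\C^n/W_2$ depends only on the underlying flag of $F_a$. It follows that the first three flags are distinct.

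\emph{Stage $3$.} Here all numbers that are not levels are kept. Suppose that $F_3$ and $F_a$ have the same underlying flag, where $\{a,b,c\}=\{0,1,2\}$. Then $\eta_a$ has level $1$, and $\eta_b,\eta_c$ have levels $p,p'>1$. The term $ab|c3$ omits the sets $\{1,p\}$ and $\{p'\}$. The term $ac|b3$ omits $\{1,p'\}$ and $\{p\}$. The term $bc|a3$ omits a two-element set and $\{1\}$. Equality of the unions forces this two-element set to be $\{p,p'\}$, and we again have the excluded form \eqref{eq:pattern}.
\end{proof}

\section{The complex volume of a Dehn-filled manifold}\label{sec:vol}

From now on $G$ is $\SL(n,\C)$ or $\PSL(n,\C)$, and an affine flag is an element of $G/U$. Let $Z$ be the kernel of $\SL(n,\C)\to G$ and put $\Lambda=\frac{4\pi i}{d}\Z$. Then
\[
\exp\Lambda=Z,\qquad \pi i\Lambda=\tfrac{4\pi^2}{d}\Z .
\]
The $G$-orbits of tuples of affine flags form a simplicial set $\F$, whose face maps $\partial_i$ omit an entry and whose degeneracy maps $s_i$ repeat an entry. We use unnormalized chains and cochains, and we regard an ordered triangulation as a simplicial set. Group homology is that of discrete groups.

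\subsection{Results of Garoufalidis, Thurston and Zickert}\label{sec:GTZ}

Let $\rho:\pi_1(M)\to G$ be boundary unipotent. Let $K$ be an ordered triangulation of the space $\widehat M$ obtained by coning off each boundary component of $M$, and let $[K]$ be its fundamental cycle. Lift $K$ to the universal cover of $M$, with its boundary components coned off. A \emph{decoration} is a $\rho$-equivariant assignment of affine flags to the vertices of this lift. It defines a simplicial map $K\to\F$.

The orbits of generic tuples span a subcomplex $C^{\rm gen}_*$ of the chain complex of $\F$. The complex of generic tuples is acyclic, and $G$ acts freely on it in positive degrees. This gives a natural isomorphism $H_3(C_*^{\rm gen})\cong H_3(G,U)$, under which a generic decoration takes $[K]$ to $\rho_*[M,\partial M]$. See \cite[Sections 2 and 5]{Zic} and \cite{GTZ}.

For $e^u+e^v=1$, the extended Rogers dilogarithm is
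\begin{equation}\label{eq:rogers}
R(u,v)=\Li(e^u)+u\log(1-e^u)-\tfrac12uv-\tfrac{\pi^2}{6}\ \in\ \C/4\pi^2\Z .
\end{equation}
We use principal branches, taking both from the same side of the cut when $e^u>1$. The function $R$ is continuous \cite{GZ}.

\begin{thm}[\cite{GTZ}]\label{thm:GTZ}
Let $G=\SL(n,\C)$. The cochain
\[
F\longmapsto\sum_{J\in\Delta^3_{n-2}}R\big(u_J(\log c),v_J(\log c)\big)
\]
is a cocycle on $C^{\rm gen}_*$. The induced homomorphism $\hat c:H_3(G,U)\to\C/4\pi^2\Z$ pulls back to the Cheeger--Chern--Simons class on $H_3(G)$.
\end{thm}

The complex volume is defined by $i\Vol(\rho)=\hat c(\rho_*[M,\partial M])$. For $G=\PSL(n,\C)$ we use the same definition, with the homomorphism $\hat c:H_3(G,U)\to\C/\frac{4\pi^2}{d}\Z$ whose pull-back to $H_3(\SL(n,\C),U)$ is the reduction of the one above. It exists by the proof of Proposition~\ref{prop:closed}, and it is unique by the following fact.

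\begin{prop}\label{prop:surj}
For $G=\PSL(n,\C)$, the maps $H_3(\SL(n,\C))\to H_3(G)$ and $H_3(\SL(n,\C),U)\to H_3(G,U)$ are surjective.
\end{prop}

\begin{proof}
By the exact sequences of a pair and a triple, it suffices to show that $H_3(BG,B\SL(n,\C))=0$. The fibration $B\SL(n,\C)\to BG\to K(Z,2)$ gives a spectral sequence converging to the homology of this pair, with $E^2_{pq}=\widetilde H_p(K(Z,2);H_q(\SL(n,\C)))$. The terms with $p+q=3$ vanish, because $K(Z,2)$ is simply connected, $\SL(n,\C)$ is perfect, and $H_3(K(Z,2))=0$.
\end{proof}

For $\PSL(2,\C)$ we thus recover the invariant of \cite{Neu,Zic,Yoon}. In general, the generator of $H^4(\,\cdot\,;\Z)$ of the topological classifying space of $\PSL(n,\C)$ pulls back to $d$ times the second Chern class \cite{Woo}. So on $H_3(\PSL(n,\C))$ the class $\hat c$ is the Cheeger--Chern--Simons class of this generator, divided by $d$.

The next identity is known \cite{FG,GTZ}. We include a proof because we need it with its $2$-torsion. For complex-valued functions $x,y$ on $\Delta^3_n$ put
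\[
\omega(x,y)=\sum_{J\in\Delta^3_{n-2}}\big(u_J(x)v_J(y)-v_J(x)u_J(y)\big).
\]
We write $\partial_kx$ for the restriction of a function $x$ to the face $j_k=0$.

\begin{prop}\label{prop:wedge}
For functions $x,y$ on $\Delta^4_n$ we have $\sum_k(-1)^k\omega(\partial_kx,\partial_ky)=0$. If $y$ is integer-valued, then $\sum_k\sum_Ju_J(\partial_ky)\,v_J(\partial_ky)$ is even.
\end{prop}

\begin{proof}
For an abelian group $A$ let $\wedge^2A=(A\otimes A)/\langle a\otimes b+b\otimes a\rangle$. For $x:\Delta^3_n\to A$ and an index $k$, let $a<b<c$ be the other three indices, and put
\[
\mu_k(J)=(x_{J_{ab}}-x_{J_{ac}})\wedge(x_{J_{bc}}-x_{J_{ac}}).
\]
Expanding both sides shows that $u_J(x)\wedge v_J(x)=\sum_k(-1)^k\mu_k(J)$. We sum this over $J$.

A term with $j_k>0$ has $J=J'+e_k$ with $J'\in\Delta^3_{n-3}$. Fix $J'$, and let $y_c$ be the value of $x$ at $J'+(1,1,1,1)-e_c$. Then $\mu_k(J'+e_k)=(y_c-y_b)\wedge(y_a-y_b)$, and the alternating sum of these four elements is zero. Only the terms with $j_k=0$ remain, so
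\[
\sum_Ju_J(x)\wedge v_J(x)=\sum_k(-1)^k\mu(\partial_kx),\qquad
\mu(x')=\sum_{J\in\Delta^2_{n-2}}(x'_{J_{01}}-x'_{J_{02}})\wedge(x'_{J_{12}}-x'_{J_{02}}).
\]
Consequently the alternating sum of the left side over the five faces of $\Delta^4_n$ vanishes. The two assertions follow by taking $A=\C^2$ with the determinant pairing, and $A=\Z$, for which $\wedge^2A=\Z/2$.
\end{proof}

\subsection{Flattenings}

For a tuple $F$ of affine flags, we compute $c_J$ from any lifts to $\SL(n,\C)/U$. Changing the lift of $F_i$ by $\zeta\in Z$ multiplies $c_J$ by $\zeta^{j_i}$. So the cosets $Zc_J$, the weights, the types and the ratios $z_J,z_J^*$ are well defined.

\begin{defn}
A \emph{flattened $k$-simplex} is a pair $\xi=(F,x)$, where $F$ is a $k$-simplex of $\F$ and $x:\Delta^k_n\to\C$ satisfies $e^{x_J}\in Zc_J$ for all $J$ and $x_{ne_i}=0$ for all $i$.
\end{defn}

The flattened simplices form a simplicial set $\Sc$. The face maps restrict $x$, and the degeneracy maps are given by $(s_ix)_J=x_{(\dots,j_i+j_{i+1},\dots)}$. On a flattened $3$-simplex we define
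\[
\Theta(F,x)=\sum_{J\in\Delta^3_{n-2}}R_J\big(u_J(x),v_J(x)\big)\ \in\ \C\Big/\frac{4\pi^2}{d}\Z ,
\]
where $R_J$ is as follows. Suppose first that $e^u=z_J$ and $e^v=z_J^*$, as is always the case for $\SL(n,\C)$. Then
\begin{equation}\label{eq:RJ}
R_J(u,v)=\begin{cases}
R(u,v)&\text{if $J$ is regular},\\[2pt]
-\frac12uv-\frac{\pi^2}{6}&\text{if $J$ has type }0,\\[2pt]
\frac12uv&\text{if $J$ has type }1,\\[2pt]
\frac12u(u-v)+\frac{\pi^2}{6}&\text{if $J$ has type }\infty .
\end{cases}
\end{equation}
In general we choose logarithms $u',v'$ of $z_J,z_J^*$ with $u-u'$ and $v-v'$ in $\Lambda$, and put
\begin{equation}\label{eq:RPSL}
R_J(u,v)=R_J(u',v')+\tfrac12(uv'-vu').
\end{equation}

To see that this is well defined, note that in all four cases of \eqref{eq:RJ}
\begin{equation}\label{eq:deck}
R_J(u+p,v+q)\equiv R_J(u,v)+\tfrac12(pv-qu+pq)\mod 4\pi^2\Z\qquad(p,q\in2\pi i\Z).
\end{equation}
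This follows by substitution, using respectively that $v-\log(1-e^u)$, $v$, $u$ and $u-v-\pi i$ lie in $2\pi i\Z$. Another choice of $(u',v')$ differs by $(p,q)$ with $p,q\in\Lambda\cap2\pi i\Z$. By \eqref{eq:deck} it changes \eqref{eq:RPSL} by $\frac12\big(q(u-u')-p(v-v')+pq\big)$, which lies in $\pi i\Lambda$.

The formulas \eqref{eq:RJ} and \eqref{eq:RPSL} also give directly, for both groups,
\begin{equation}\label{eq:slide}
R_J(u+p,v+q)=R_J(u,v)+\tfrac12(uq-vp)\qquad\text{for }(p,q)\in L_J .
\end{equation}

\begin{prop}\label{prop:cocycle}
$\Theta$ is a cocycle on $\Sc$.
\end{prop}

\begin{proof}
Let $(F,x)$ be a flattened $4$-simplex. Suppose first that $G=\SL(n,\C)$ and $F$ is generic. Write $x=\log c+2\pi iy$ with $y$ integer-valued. By \eqref{eq:deck}, on each face we have
\[
\Theta(x)=\Theta(\log c)+\pi i\,\omega(y,\log c)-2\pi^2\sum_Ju_J(y)v_J(y).
\]
So $\delta\Theta(F,x)=0$ by Theorem~\ref{thm:GTZ} and Proposition~\ref{prop:wedge}.

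Next let $G=\SL(n,\C)$ and let $F$ be arbitrary. The generic tuple $F(t)$ of Proposition~\ref{prop:perturb} has a flattening $x_J(t)=x_J+\ell(h_J)\log t+O(t)$. Fix a face and a point $J\in\Delta^3_{n-2}$ for it. The corresponding arguments of $R$ are
\[
u(t)=u+p\log t+O(t),\qquad v(t)=v+q\log t+O(t),
\]
where $(u,v)$ are those of $x$. According as $J$ is regular or of type $0,1,\infty$, the integers $p,q$ satisfy $p=q=0$, $p>0=q$, $q>0=p$, or $p=q<0$. We claim that as $t\to0$,
\begin{equation}\label{eq:limit}
R(u(t),v(t))\equiv R_J(u,v)+\tfrac12(uq-vp)\log t+o(1)\mod4\pi^2\Z .
\end{equation}
For regular $J$ this is the continuity of $R$. For the other cases put $z=e^{u(t)}$ and $E=\Li(z)+u(t)\log(1-z)$.
\begin{itemize}
\item In type $0$ we have $z=O(t)$, so $E=o(1)$.
\item In type $1$ we have $u(t)=u+O(t)$ with $u\in2\pi i\Z$, and $\log(1-z)-v(t)$ is a bounded element of $2\pi i\Z$. So $E\equiv\frac{\pi^2}{6}+u(t)v(t)+o(1)$.
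\item In type $\infty$ we have $z\to\infty$, so $\Li(z)=-\frac{\pi^2}{6}-\frac12\log^2(1-z)+o(1)$. Therefore
\[
E=-\tfrac{\pi^2}{6}+\tfrac12u(t)^2-\tfrac12\big(\log(1-z)-u(t)\big)^2+o(1).
\]
Up to $O(t)$, the difference $\log(1-z)-u(t)$ is a bounded odd multiple of $\pi i$. Odd squares are $1$ modulo $8$, so $E\equiv\frac{\pi^2}{3}+\frac12u(t)^2+o(1)$.
\end{itemize}
Substituting into \eqref{eq:rogers} and using $t\log t\to0$ proves \eqref{eq:limit}.

Summing \eqref{eq:limit} and applying the generic case, we obtain a constant $C$ such that $\delta\Theta(F,x)+C\log t\to0$ in $\C/4\pi^2\Z$. As $t$ tends to $0$ continuously, $C\log t$ converges in this group only if $C=0$. Hence $\delta\Theta(F,x)=0$.

Finally let $G=\PSL(n,\C)$. Lift $F$ to a tuple $F'$ in $\SL(n,\C)/U$, and choose a flattening $x'$ of $F'$ with $x-x'$ taking values in $\Lambda$. By \eqref{eq:RPSL} we have $\Theta(x)=\Theta(x')+\frac12\omega(x,x')$ on each face. The previous case and Proposition~\ref{prop:wedge} finish the proof.
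\end{proof}

\begin{prop}\label{prop:closed}
Let $\rho:\pi_1(M)\to G$ be boundary unipotent and let $K$ be an ordered triangulation of $\widehat M$. Let $\hat\xi:K\to\Sc$ be a simplicial map lifting the map $K\to\F$ of a decoration, generic or not. Then $i\Vol(\rho)=\Theta(\hat\xi_*[K])$.
\end{prop}

\begin{proof}
Given a simplex of $\F$, any lift of its boundary to $\Sc$ extends to a lift of the simplex, since the logarithms at the interior points of $\Delta_n^k$ may be chosen freely. So $\Sc\to\F$ is a trivial Kan fibration, and induces an isomorphism on homology. Thus $\Theta$ defines a homomorphism $\Theta_*$ on $H_3(\F)$.

Consider its composition with $H_3(G,U)\cong H_3(C_*^{\rm gen})\to H_3(\F)$. For $\SL(n,\C)$ this is $\hat c$, by Theorem~\ref{thm:GTZ}. For $\PSL(n,\C)$ it pulls back to the reduction of the one for $\SL(n,\C)$. So $\hat c$ exists in this case too, and equals the composition.

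It remains to show that the image of $[K]$ in $H_3(\F)$ is also given by a generic decoration. Any two decorations on $K$ give the same class, by the prism operator
\[
\sum_i(-1)^i(F_0,\dots,F_i,F'_i,\dots,F'_k).
\]
The class is unchanged when we pass to the barycentric subdivision, ordered by dimension, and pull the decoration back by the map that sends each barycenter to the last vertex of its cell. Each tetrahedron of the subdivision has three distinct new vertices, whose affine flags may be chosen freely. So the subdivision has a generic decoration.
\end{proof}

\subsection{Rescaling}

Let $\tk=\{\theta\in\C^n:\sum_a\theta^a=0\}$. The exponential maps $\tk$ onto the diagonal subgroup $T$ of $G$. We denote the standard bilinear form on $\C^n$ by $\langle\ ,\ \rangle$. An element $\theta=(\theta_0,\dots,\theta_k)$ of $\tk^{k+1}$ acts on flattened $k$-simplices by
\[
\theta\cdot(F,x)=\Big((F_0\exp\theta_0,\dots,F_k\exp\theta_k),\ x+\sum_i\langle w^i,\theta_i\rangle\Big).
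\]
This action preserves weights and types, and commutes with the face and degeneracy maps.

\begin{defn}
The \emph{defects} of a flattened $2$-simplex $\xi=(F,x)$ are
\[
m_i(\xi)=\frac{(-1)^{i+1}}{2}\,\omega\big(s_ix,\,w^i(s_iF)\big)\in\C^n\qquad(i=0,1,2),
\]
where $\omega$ is applied to each coordinate of the weight $w^i$ of the quadruple $s_iF$. We write $\langle m(\xi),\theta\rangle=\sum_i\langle m_i(\xi),\theta_i\rangle$.
\end{defn}

Both $u_J$ and $v_J$ vanish on a function of a single coordinate $j_i$. Hence $m_0=0$ always, and $m=0$ when $F$ is generic. Clearly $m=0$ also when $x=0$.

\begin{exam}\label{ex:defect}
Let $n=2$, and identify $\tk$ with $\C$ by the first coordinate, so that the defects act as scalars. Put $\chi_{ij}=1$ if $F_i$ and $F_j$ are proportional, and $\chi_{ij}=0$ otherwise. Then
\[
m_1=\chi_{01}\,(x_{01}+x_{12}-x_{02}),\qquad m_2=(\chi_{12}-\chi_{02})(x_{02}+x_{12}-x_{01}).
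\]
\end{exam}

\begin{prop}\label{prop:rescale}
The defects are invariant under the action of $\tk^3$. For a flattened $3$-simplex $\xi$ and $\theta\in\tk^4$,
\[
\Theta(\theta\cdot\xi)=\Theta(\xi)+\sum_{k=0}^3(-1)^k\langle m(\partial_k\xi),\partial_k\theta\rangle .
\]
\end{prop}

\begin{proof}
Each $L_J$ has dimension at most one. So by \eqref{eq:line}, $\omega(y,y')=0$ whenever $y$ and $y'$ are coordinates of weights of one quadruple. Applied to the quadruple $s_iF$, this gives the invariance of $m_i$.

Now let $\xi=(F,x)$ be a $3$-simplex. By \eqref{eq:line} and \eqref{eq:slide},
\[
\Theta(\theta\cdot\xi)-\Theta(\xi)=\sum_i\big\langle\tfrac12\omega(x,w^i),\theta_i\big\rangle .
\]
Apply Proposition~\ref{prop:wedge} to the functions $s_ix$ and $w^i(s_iF)$ on $\Delta^4_n$. The second function vanishes on the $i$-th face. On the $(i+1)$-st face the two functions are $x$ and $w^i$. The other faces of $s_i\xi$ are $\partial_ks_i\xi=s_{i-1}\partial_k\xi$ for $k<i$, and $\partial_{k+1}s_i\xi=s_i\partial_k\xi$ for $k>i$. We obtain
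\[
\tfrac12\omega(x,w^i)=\sum_{k<i}(-1)^km_{i-1}(\partial_k\xi)+\sum_{k>i}(-1)^km_i(\partial_k\xi).
\]
Pairing with $\theta_i$ and summing over $i$ gives the formula.
\end{proof}

\subsection{Main theorem}

We return to $N$, $\T$ and a boundary unipotent representation $\rho:\pi_1(N_\kappa)\to G$. We now also allow $\partial N$ to contain spheres, which are always filled with balls. In other words, $\T$ may have finite vertices. For each component $\Sigma$ of $\partial N$, let $V_\Sigma$ be the solid torus glued to $\Sigma$ if there is one, and the cone on $\Sigma$ otherwise. Thus $\widehat{N_\kappa}=N\cup\bigcup_\Sigma V_\Sigma$.

The manifold $N$ is a union of truncated tetrahedra. We call their vertices \emph{corners}, and their edges in $\partial N$ \emph{short edges}. Let $\widetilde N$ be the preimage of $N$ in the universal cover of $N_\kappa$. Each group $\rho(\pi_1(\Sigma))$ is cyclic or unipotent, and so fixes a flag. We can therefore choose, equivariantly,
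\begin{itemize}
\item a flag for each boundary component of $\widetilde N$;
\item for each corner $y$ of $\widetilde N$, an affine flag $\psi(y)$ whose underlying flag is that of the component containing $y$.
\end{itemize}
No genericity is required. Along a short edge from $y$ to $y'$ we have $\psi(y')=\psi(y)\sigma(yy')$, and this defines a cocycle $\sigma\in Z^1(\partial N;T)$. Following \cite{Yoon}, we choose
\begin{itemize}
\item a cocycle $a\in Z^1(\partial N;\tk)$ with $\exp a=\sigma$, whose periods vanish on the kernel of $\pi_1(\Sigma)\to\pi_1(V_\Sigma)$ for each $\Sigma$.
\end{itemize}
Such a cocycle exists. Indeed, the periods of $\sigma$ are the diagonal parts of the peripheral holonomy, so they factor through $\pi_1(V_\Sigma)$. This group is trivial or infinite cyclic, so the periods lift to a homomorphism $\pi_1(V_\Sigma)\to\tk$. If $a'$ is a cocycle on $\Sigma$ representing the lift, then $\sigma/\exp a'$ is the coboundary of a $T$-valued $0$-cochain. We add to $a'$ the coboundary of a logarithm of that cochain.

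Suppose now that $\T$ is ordered. In a cell $e$ of $\T$ with vertices $0,\dots,k$, where $k\ge1$, let $y_{ij}$ be the corner near the vertex $i$ on the edge joining $i$ and $j$. We call
\[
y_{01},\ y_{10},\ y_{20},\ \dots,\ y_{k0}
\]
the \emph{base corners} of $e$. There is one near each vertex. The values of $\psi$ at the base corners of a lift of $e$ give a $k$-simplex $F(e)$ of $\F$. Our last choice is
\begin{itemize}
\item a flattened simplex $\xi(e)=(F(e),x(e))$ for each such cell, with
\begin{equation}\label{eq:compat}
\xi(\partial_ie)=\vartheta_i(e)\cdot\partial_i\xi(e)\qquad(\dim e\ge2),
\end{equation}
where $\vartheta_i(e)$ lists the values of $a$ on the short edges from the base corners of $e$ to those of $\partial_ie$. The value is $0$ when the two corners coincide.
\end{itemize}
These exist by induction on $k$. The equation \eqref{eq:compat} prescribes $x(e)$ on the boundary of $\Delta^k_n$, consistently because $a$ is a cocycle. At the interior points we take any logarithm of $c_J$.

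For a tetrahedron $\Delta$ we put
\begin{equation}\label{eq:Psi}
\Psi(\Delta)=\Theta(\xi(\Delta))+\big\langle m_1(\partial_0\xi(\Delta)),\,a(y_{20}y_{21})\big\rangle+\big\langle m_2(\partial_0\xi(\Delta)),\,a(y_{30}y_{31})\big\rangle .
\end{equation}

If $\T$ is not ordered, we make these choices on its barycentric subdivision, ordered by dimension, with the following flags at the new vertices. In each edge, face and tetrahedron of $\T$ we mark one vertex, and we give the barycenter of the cell the flag of the marked vertex. For a tetrahedron $\Delta$ of $\T$ we then put $\epsilon_\Delta=1$, and define $\Psi(\Delta)$ as the signed sum of \eqref{eq:Psi} over the $24$ pieces of $\Delta$.

\begin{thm}\label{thm:main}
For every ideal triangulation $\T$, every boundary unipotent representation $\rho:\pi_1(N_\kappa)\to G$, and all choices as above,
\begin{equation}\label{eq:main}
i\Vol(\rho)\equiv\sum_{\Delta}\epsilon_\Delta\Psi(\Delta)\mod\frac{4\pi^2}{d}\Z .
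\end{equation}
Each $\Psi(\Delta)$ involves at most $\binom{n+1}{3}$ regular points, and hence at most $\binom{n+1}{3}$ dilogarithms.
\end{thm}

\begin{proof}
The last assertion is clear when $\T$ is ordered. Otherwise, a piece of $\Delta$ corresponds to a chain $v\subset e\subset f\subset\Delta$ of its faces. Its flags are those at $v$ and at the marked vertices of $e$, $f$ and $\Delta$. These four vertices of $\Delta$ are distinct for exactly one chain, namely the one in which each cell is opposite to the marked vertex of the next. By Proposition~\ref{prop:repeat}, the other $23$ pieces have no regular point.

To prove \eqref{eq:main} we may assume that $\T$ is ordered. Order the corners $y_{ij}$ of each truncated tetrahedron lexicographically. The face pairings respect this order. Triangulate each hexagonal face, and then each truncated tetrahedron, by coning from its first corner. This gives an ordered triangulation of $N$. Extend it over each $V_\Sigma$ to an ordered triangulation $K$ of $\widehat{N_\kappa}$. For a solid torus, two collars interpolate between $\Sigma$ and its second barycentric subdivision, which is a simplicial complex and so extends.

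There is a simplicial map $P:K\to\T$ that sends $y_{ij}$ to the vertex $i$ and collapses each $V_\Sigma$ to a vertex. Exactly one tetrahedron of $K$ maps onto a given tetrahedron of $\T$, namely $(y_{01},y_{12},y_{23},y_{32})$, and it does so preserving orientation. Hence $P$ is surjective in each degree, and $P_*[K]$ is homologous to $\sum\epsilon_\Delta\Delta$.

Every simplex of the simplicial set $\T$ is uniquely of the form $se$, with $e$ a cell and $s$ an iterated degeneracy. We put $\xi(se)=s\xi(e)$, where for a vertex $e$ we let $\xi(e)$ be the unique $0$-simplex of $\Sc$. We call $se$ \emph{constant} if $e$ is a vertex.

Let $\tau$ be a $k$-simplex of $K$, with $P\tau=se$. We define $\theta(\tau)\in\tk^{k+1}$ as follows. If $P\tau$ is not constant, then $\tau$ lies in a truncated tetrahedron having $e$ as a face. Each vertex of $\tau$ lies on the same boundary triangle of it as one of the base corners of $e$. We let $\theta(\tau)$ list the values of $a$ from these base corners to the vertices of $\tau$. If $P\tau$ is constant, then $\tau$ lies in some $V_\Sigma$. By the condition on its periods, $a$ extends to a cocycle on $V_\Sigma$. We fix such an extension, and let $\theta(\tau)$ list its values from the first vertex of $\tau$ to the vertices of $\tau$. In both cases we put
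\[
\hat\xi(\tau)=\theta(\tau)\cdot\xi(P\tau).
\]

\noindent\textit{Claim 1.} $\hat\xi:K\to\Sc$ is a simplicial map, and it lifts the map $K\to\F$ of a decoration of $\rho$.

\begin{proof}[Proof of Claim 1]
Extend $\psi$ over the lifts of each $V_\Sigma$ by the rule $\psi(y')=\psi(y)\exp a(yy')$. This is consistent because $\pi_1(\Sigma)\to\pi_1(V_\Sigma)$ is surjective. The result is a decoration, and by construction its value on $\tau$ is the tuple underlying $\hat\xi(\tau)$.

It is clear that $\hat\xi$ commutes with degeneracies. Consider a face $\partial_i\tau$, and suppose first that $\partial_iP\tau$ is not constant. Let $\vartheta_i(P\tau)$ list the values of $a$ from the base corners of the cell of $P\tau$ to those of the cell of $\partial_iP\tau$. By \eqref{eq:compat} and the cocycle condition for $a$,
\begin{equation}\label{eq:theta}
\xi(\partial_iP\tau)=\vartheta_i(P\tau)\cdot\partial_i\xi(P\tau),\qquad
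\partial_i\theta(\tau)=\theta(\partial_i\tau)+\vartheta_i(P\tau).
\end{equation}
Hence $\partial_i\hat\xi(\tau)=\hat\xi(\partial_i\tau)$. If $\partial_iP\tau$ is constant, then all entries of $\partial_i\theta(\tau)-\theta(\partial_i\tau)$ are equal. A rescaling with equal entries fixes the flattened simplex $((F,\dots,F),0)$, because $G$ is transitive on affine flags and the weights of this tuple add up to $(1,\dots,1)$. So the equality holds in this case too.
\end{proof}

Define a $2$-cochain $\beta$ on $K$ by $\beta(\tau)=\langle m(\xi(P\tau)),\theta(\tau)\rangle$.

\medskip
\noindent\textit{Claim 2.} The function $\Psi$ of \eqref{eq:Psi} extends to a cocycle on the simplicial set $\T$ with $P^*\Psi=\hat\xi^*\Theta-\delta\beta$.

\begin{proof}[Proof of Claim 2]
Let $\tau$ be a $3$-simplex of $K$. By both assertions of Proposition~\ref{prop:rescale},
\[
\Theta(\hat\xi(\tau))-\delta\beta(\tau)=\Theta(\xi(P\tau))+\sum_i(-1)^i\big\langle m(\partial_i\xi(P\tau)),\ \partial_i\theta(\tau)-\theta(\partial_i\tau)\big\rangle .
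\]
If $\partial_iP\tau$ is constant, its defects vanish. Otherwise the second argument of the $i$-th pairing is $\vartheta_i(P\tau)$, by \eqref{eq:theta}. So the right side depends only on $P\tau$. Since $P$ is surjective, it defines a cochain on $\T$, and this is a cocycle by Proposition~\ref{prop:cocycle}.

Let $P\tau$ be a tetrahedron $\Delta$. For $i>0$, the base corners of $\partial_i\Delta$ are base corners of $\Delta$, except possibly at the first vertex, where $m_0=0$. So only $i=0$ contributes. At the second and third vertices of $\partial_0\Delta$, the entries of $\vartheta_0(\Delta)$ are $a(y_{20}y_{21})$ and $a(y_{30}y_{31})$. This gives \eqref{eq:Psi}.
\end{proof}

By Claim 1, Proposition~\ref{prop:closed} and Claim 2,
\[
i\Vol(\rho)=\Theta(\hat\xi_*[K])=\Psi(P_*[K])=\sum_\Delta\epsilon_\Delta\Psi(\Delta).\qedhere
\]
\end{proof}

\begin{rmk}
Suppose that $\T$ is ordered and each $F(\Delta)$ is generic. Then the defects vanish and $\Psi(\Delta)=\Theta(\xi(\Delta))$. For $n=2$ we have
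\begin{align*}
u={}&\log c_{03}+\log c_{12}-\log c_{02}-\log c_{13}\\
&+a(y_{03}y_{02})+a(y_{12}y_{13})+a(y_{21}y_{20})+a(y_{30}y_{31}),
\end{align*}
where $c_{ij}=\det(\psi(y_{ij}),\psi(y_{ji}))$, and similarly for $v$. So $(u,-v,v-u)$ is Yoon's flattening. For $\PSL(2,\C)$ the formula \eqref{eq:RPSL} is Neumann's extended Rogers dilogarithm, whose constant term is $-\pi^2/6$ (it is printed as $-\pi^2/2$ in \cite{Yoon}). Thus Theorem~\ref{thm:yoon} holds modulo $\pi^2$ for every $N$.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
The figure-eight knot complement consists of two regular ideal tetrahedra. The composition of its geometric representation with the irreducible representation $\PSL(2,\C)\to\PSL(n,\C)$ has volume $2\binom{n+1}{3}\max|D|$, where $D$ is the Bloch--Wigner function \cite{GTZ}. This number is not a signed sum of fewer than $2\binom{n+1}{3}$ values of $D$. In this sense the count in Theorem~\ref{thm:main} cannot be lowered, even for the volume alone.
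\end{rmk}

\begin{exam}
We first illustrate the defect terms. Let $N$ be the figure-eight knot exterior. It has an ordered triangulation by $\Delta_1$ and $\Delta_2$, with signs $1$ and $-1$, in which $f_k=\partial_k\Delta_1$ is glued to $\partial_{k+2}\Delta_2$. Subscripts are taken modulo $4$. Let $\rho$ be a diagonal $\SL(2,\C)$-representation of the $(r,s)$-filling, $r\neq0$. All the flags coincide, so $\rho$ is not detected by any deformed Ptolemy variety of this triangulation.

Choose $\psi$ equal at the two ends of each edge, and take $x=0$ on the edges. Let $\alpha_k,\beta_k,\gamma_k$ be the values of $a$ on the short edges $y_{01}y_{02}$, $y_{10}y_{12}$, $y_{20}y_{21}$ of $f_k$. By Example~\ref{ex:defect}, the defects of $f_k$ are $m_1=\nu_k:=\alpha_k-\beta_k+\gamma_k$ and $m_2=0$. The cocycle conditions read
\[
\alpha_0=\alpha_2=\alpha_1+\alpha_3=\beta_0-\beta_1=\beta_2-\beta_3=-\gamma_1=-\gamma_3=-\gamma_0-\gamma_2 .
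\]
For suitable orientations of the meridian $\mu$ and the longitude $\lambda$, this common value is $a(\mu)$, and $\nu_0-\nu_3=a(\lambda)$. Both tetrahedra have type $1$. We find
\[
\Psi(\Delta_1)=\tfrac12(\nu_0-\nu_1)(\nu_0+\nu_3+2\beta_3-2\gamma_3)+\nu_0\gamma_3 ,
\]
and $\Psi(\Delta_2)$ is obtained by adding $2$ to the subscripts. The difference simplifies to $-a(\mu)a(\lambda)$.

If the eigenvalue of $\rho(\mu)$ on the chosen flag is $e^{2\pi isk/r}$, we may take $a(\mu)=2\pi isk/r$ and $a(\lambda)=-2\pi ik$. Then $i\Vol(\rho)=-4\pi^2sk^2/r$. Up to the sign fixed by the orientation, this is the value for the lens space $L(r,s)$ \cite{KK}, as the degree one map to that space requires.
\end{exam}

\begin{exam}
We next illustrate the constants in \eqref{eq:RJ}. The join of two $3$-cycles gives an ordered triangulation of $L(3,1)$ with three tetrahedra and two finite vertices. Let a generator of the fundamental group map to $g$, choose an affine flag $F$, and take $a=0$. The tetrahedra carry the tuples $(F,gF,g^{k+1}F,g^{k+2}F)$ for $k=0,1,2$.

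For $n=2$, let $g\in\SL(2,\C)$ have order three, and let $F$ be a vector with $\det(F,gF)=1$. For $n=3$, let $g$ permute the standard basis cyclically, sending the first vector to the second, and let $F=U$. In both cases every $c_J$ is $\pm1$, and we take the logarithms $0$ and $\pi i$. The table lists the types and the value of $\Psi$. For $n=3$ the types are those of $J=e_0,\dots,e_3$.
\[
\begin{array}{c|cc|cc}
k&\text{type }(n=2)&\Psi&\text{types }(n=3)&\Psi\\ \hline
0&0&-\pi^2/6&1,0,0,0&-\pi^2/2\\
1&0&11\pi^2/6&1,0,\infty,1&-2\pi^2\\
2&\infty&-\pi^2/3&1,\infty,1,\infty&-\pi^2/6
\end{array}
\]
Both sums equal $4\pi^2/3$ modulo $4\pi^2$, in agreement with \cite{KK} up to orientation. They must coincide, since the second representation is the direct sum of the first and the trivial one.
\end{exam}

\begin{thebibliography}{99}

\bibitem{BBI} M.~Bucher, M.~Burger, and A.~Iozzi. The bounded Borel class and 3-manifold groups. \emph{Duke Math. J.}, 167:3129--3169, 2018.

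\bibitem{EM} H.~Edelsbrunner and E.~P. M\"ucke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans. Graph.}, 9:66--104, 1990.

\bibitem{FG} V.~Fock and A.~Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. \emph{Publ. Math. IH\'ES}, 103:1--211, 2006.

\bibitem{FN} D.~S. Freed and A.~Neitzke. 3d spectral networks and classical Chern--Simons theory. arXiv:2208.07420.

\bibitem{GTZ} S.~Garoufalidis, D.~P. Thurston, and C.~K. Zickert. The complex volume of $\SL(n,\C)$-representations of 3-manifolds. \emph{Duke Math. J.}, 164:2099--2160, 2015.

\bibitem{GoZ} M.~Goerner and C.~K. Zickert. Triangulation independent Ptolemy varieties. \emph{Math. Z.}, 289:663--693, 2018.

\bibitem{GZ} S.~Goette and C.~K. Zickert. The extended Bloch group and the Cheeger--Chern--Simons class. \emph{Geom. Topol.}, 11:1623--1635, 2007.

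\bibitem{KK} P.~Kirk and E.~Klassen. Chern--Simons invariants of 3-manifolds and representation spaces of knot groups. \emph{Math. Ann.}, 287:343--367, 1990.

\bibitem{Mar} J.~March\'e. Geometric interpretation of simplicial formulas for the Chern--Simons invariant. \emph{Algebr. Geom. Topol.}, 12:805--827, 2012.

\bibitem{MS} C.~McPhail-Snyder. Surgery calculus for classical $\SL_2(\C)$ Chern--Simons theory. arXiv:2210.09469.

\bibitem{Neu} W.~D. Neumann. Extended Bloch group and the Cheeger--Chern--Simons class. \emph{Geom. Topol.}, 8:413--474, 2004.

\bibitem{Seg} H.~Segerman. A generalisation of the deformation variety. \emph{Algebr. Geom. Topol.}, 12:2179--2244, 2012.

\bibitem{Woo} L.~M. Woodward. The classification of principal $PU_n$-bundles over a 4-complex. \emph{J. London Math. Soc.}, 25:513--524, 1982.

\bibitem{Yoon} S.~Yoon. The volume and Chern--Simons invariant of a Dehn-filled manifold. arXiv:1801.08288.

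\bibitem{Zic} C.~K. Zickert. The volume and Chern--Simons invariant of a representation. \emph{Duke Math. J.}, 150:489--532, 2009.

\end{thebibliography}
\end{document}
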